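\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zz}{\mathbf{0}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\ck}{\omega_1^{\mathrm{CK}}}
\newcommand{\eps}{\varepsilon}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}
\title{Incompressible prefixes and transfinite limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence is $2$-random exactly when infinitely many of its prefixes are incompressible~\cite{miller,nst}. Our aim is to show that this is the first case of a criterion that covers the whole hyperarithmetical hierarchy and continues to the notions of higher randomness. The criterion uses only the ordinary plain complexity of prefixes.

We define an ordinal rank for sets of integers and apply it to the set of lengths $n$ at which the prefix of a sequence $X$ has complexity at least $n-c$. For a computable ordinal $\alpha\ge1$, this rank reaches $\alpha$ for some $c$ if and only if $X$ is Martin-L\"of random with oracle $\zz^{(\alpha)}$. Reaching $\ck$ characterizes $\Pi^1_1$-Martin-L\"of randomness, and having rank $\infty$ characterizes $\Pi^1_1$-randomness. The same holds for prefix complexity.

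The proof extends the limit theorems of~\cite{bmsv} to transfinitely iterated limits. It also expresses the $\Pi^1_1$ version of Kolmogorov complexity as a limit of ordinary conditional complexities, and shows that $\Pi^1_1$-randomness is Martin-L\"of randomness relative to arbitrarily fast growing functions.

Finally, we find where the resulting hierarchy stops: it has distinct levels $\ck$, $\ck+1$ and $\ck+2$, and the last of them is already $\Pi^1_1$-randomness.
\end{abstract}

\section{Incompressible lengths}

We write $C(x)$ and $C(x|n)$ for plain and conditional complexity, and $K$ for prefix complexity (see~\cite{dh}). The letters $X,Y$ denote points of the Cantor space $\Omega$ with the uniform measure $\mu$. The $n$-bit prefix of $X$ is $X\uh n$, and $\Omega_x$ is the interval of all sequences with prefix $x$. For an integer $c\ge0$, the set of \emph{$c$-incompressible lengths} of $X$ is
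$$
S_c(X)=\{n\mid C(X\uh n)\ge n-c\}.
$$
Martin-L\"of~\cite{ml71} observed that this set always misses infinitely many integers. Miller~\cite{miller} and Nies, Stephan and Terwijn~\cite{nst} proved that it is infinite for some $c$ if and only if $X$ is $2$-random. (A sequence is \emph{$(k+1)$-random} if it is Martin-L\"of random with oracle $\zz^{(k)}$, the $k$th jump.) Bienvenu, Muchnik, Shen and Vereshchagin~\cite{bmsv} explained this criterion and Vereshchagin's formula~\cite{ver}
$$
\limsup_{n\to\infty}C(x|n)=C^{\zz'}(x)+O(1)
$$
by one principle: passing to a limit is worth exactly one jump.

Which stronger randomness notions can be defined in this way, without oracles? Miller and Yu~\cite{my} showed that the function $n\mapsto C(X\uh n)$ determines whether $X$ is $k$-random. Their argument uses the length of a prefix to carry information about an oracle, and we shall use this idea too. Downey, Liu, Ng and Turetsky~\cite{dlnt} defined $K^{\zz^{(k)}}$, and hence $k$-randomness, for finite $k$ by nested upper limits of differences of unrelativized prefix complexities of tuples.

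Above the arithmetical hierarchy lie three standard notions. A sequence is \emph{$\Delta^1_1$-random} if it belongs to no null $\Delta^1_1$ set~\cite{ml70}. It is \emph{$\Pi^1_1$-Martin-L\"of random} if it passes all Martin-L\"of tests whose intervals form a $\Pi^1_1$ family, and \emph{$\Pi^1_1$-random} if it belongs to no null $\Pi^1_1$ set~\cite{hn}. Each notion is strictly stronger than the previous one~\cite{cny,hn}. Hjorth and Nies~\cite{hn} characterized the second by a complexity whose decompressors are themselves $\Pi^1_1$. We know of no earlier characterization of any of the three by ordinary complexity.

It turns out that all these notions depend only on how large the sets $S_c(X)$ are. For $S\subset\N$, let $S^{(0)}$ be the set of all residues $n\bmod 2^j$, where $n\in S$ and $j\ge0$. Put
$$
S^{(\beta+1)}=\{n\mid n+2^m\in S^{(\beta)}\text{ for infinitely many }m\},
$$
and take intersections at limit ordinals. These sets decrease. The \emph{rank} of $S$ is the largest $\beta$ such that $0\in S^{(\beta)}$. It is $\infty$ if this holds for all $\beta$, and $-1$ if $S$ is empty. Let $r_c(X)$ be the rank of $S_c(X)$. From now on $\kappa$ stands for $\ck$, the first non-computable ordinal.

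\begin{theorem}\label{main}
For every sequence $X$\textup:
\begin{itemize}
\item[\textup{(a)}] if $\alpha\ge1$ is a computable ordinal, then $X$ is Martin-L\"of random with oracle $\zz^{(\alpha)}$ if and only if $r_c(X)\ge\alpha$ for some $c$\textup;
\item[\textup{(b)}] $X$ is $\Delta^1_1$-random if and only if $\sup_c r_c(X)\ge\kappa$\textup;
\item[\textup{(c)}] $X$ is $\Pi^1_1$-Martin-L\"of random if and only if $r_c(X)\ge\kappa$ for some $c$\textup;
\item[\textup{(d)}] $X$ is $\Pi^1_1$-random if and only if $r_c(X)=\infty$ for some $c$.
\end{itemize}
\end{theorem}

Ordinals can be removed from (d). It says that $X$ is $\Pi^1_1$-random if and only if, for some $c$, there is a set $T\subset S_c(X)^{(0)}$ that contains $0$ and, together with each $n$, contains $n+2^m$ for infinitely many $m$. For finite levels we get an even simpler statement, in which $\exists^\infty$ means ``there are infinitely many''.

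\begin{corollary}\label{finite}
Let $k\ge1$. A sequence $X$ is $(k+1)$-random if and only if
$$
\exists c\;\exists^\infty m_1\ldots\exists^\infty m_k\quad 2^{m_1}+\dots+2^{m_k}\in S_c(X).
$$
\end{corollary}

Both results are proved in Section~\ref{sec:criteria}. We use the basic facts about $\Pi^1_1$ sets, ordinal notations and boundedness as presented in~\cite{sacks}.

\section{Transfinite limits}

Read the binary notation of an integer from right to left as $0^{a_1}1\,0^{a_2}1\ldots0^{a_k}1$. This identifies $\N$ with the tree of finite sequences $a_1\ldots a_k$, the root being $0$. The residues of $n$ modulo powers of $2$ are the initial segments of $n$. The numbers $n+2^m$ with $2^m>n$ are its one-term extensions.

We use $s,t$ for integers regarded as sequences, and $a$ for a single term. The expressions $st$, $sa$, $at$ denote concatenations, and $|s|$ is the number of terms. As integers, $st\ge t$ and $s\ge|s|$.

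For $B\subset\N$ define
$$
B_0=\{s\mid st\in B\text{ for all }t\},\qquad
B_{\beta+1}=\{s\mid sa\in B_\beta\text{ for almost all }a\},
$$
where ``almost all'' means ``all but finitely many''. Take unions at limit ordinals, and let $B_\infty$ be the union of all $B_\beta$. These sets increase. We say that \emph{$\alpha$-almost all $n$ belong to $B$} if $0\in B_\alpha$. Induction on $\alpha$ gives the following properties.
\begin{itemize}
\item We have $s\in B_\alpha$ if and only if $st\in B$ for $\alpha$-almost all $t$.
\item The sets that contain $\alpha$-almost all integers form a proper filter. For $\alpha\ge1$ it contains all cofinite sets.
\item A set has rank less than $\alpha$ if and only if $\alpha$-almost all integers lie outside it.
\end{itemize}
The set $B_\infty$ is the least fixed point of a positive operator that is arithmetical in $B$. So ``$s\in B_\infty$'' is a $\Pi^1_1$ property of $s$ and $B$. If $B$ is arithmetical, then $B_\infty=B_\kappa$, since positive arithmetical inductions close by stage $\kappa$.

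(These filters are versions of Kat\v etov's iterated Fr\'echet filters~\cite{katetov}. Ranks of this kind also appear in the theory of Hechler forcing~\cite{bd}.)

For a sequence of sets $U_n\subset\Omega$ put
$$
U^\alpha_s=\{Y\mid Y\in U_{st}\text{ for $\alpha$-almost all }t\},\qquad U^\alpha=U^\alpha_0 .
$$
Thus $U^0_s=\bigcap_tU_{st}$ and $U^{\beta+1}_s=\liminf_aU^\beta_{sa}$, and at limit ordinals we have increasing unions.

\begin{lemma}\label{fatou}
If all $U_n$ are Borel sets of measure at most $\eps$, then $\mu(U^\alpha_s)\le\eps$ for all $s$ and $\alpha$, including $\alpha=\infty$.
\end{lemma}

\begin{proof}
For countable $\alpha$ use induction and Fatou's lemma. For each $s$ the numbers $\mu(U_s^\beta)$ do not decrease with $\beta<\omega_1$. Hence there is a countable $\beta$ such that $\bigcup_s(U_s^{\beta+1}\setminus U_s^\beta)$ is null. For $Y$ outside this set, the induction for $B=\{n\mid Y\in U_n\}$ has stopped at stage $\beta$. So $U_s^\infty$ differs from $U_s^\beta$ by a null set.
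\end{proof}

(The case $\alpha=\infty$ is a relative of the fact that Laver forcing preserves outer measure; see~\cite{paw}.)

\section{Open sets of small measure}

Call a set of finite objects \emph{$\alpha$-enumerable} if it is enumerable with oracle $\zz^{(\alpha)}$ (for computable $\alpha$, with a fixed notation), or if it is $\Pi^1_1$ (for $\alpha=\kappa$). An \emph{$\alpha$-open} set is the union of an $\alpha$-enumerable family of intervals. We want an effective form of Lemma~\ref{fatou}, and we need two known results.

The first was asked as a question in~\cite{bmsv} and proved by Conidis~\cite{conidis}; see~\cite{bauwens} for a short proof. \emph{If the sets $U_a$ are uniformly effectively open and have measure at most $\eps$, and $\eps'>\eps$ are rational, then one can effectively find a $\zz'$-effectively open set of measure at most $\eps'$ that contains $\liminf_aU_a$.} This relativizes to any oracle.

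The second is the effective regularity of measure (see~\cite{monin}). \emph{Given a notation for $\beta$, an index of a $\Sigma^0_\beta$ class $A$ and a rational $\delta>0$, one can effectively find a $\beta$-open set $G\supset A$ with $\mu(G\setminus A)<\delta$.} It has the following consequence.
\begin{itemize}
\item[$(*)$] If $I\subset\N$ is $\Pi^1_1$ and the classes $A_i$ ($i\in I$) are uniformly $\Delta^1_1$, then one can effectively find a $\kappa$-open cover of $\bigcup_{i\in I}A_i$ with excess measure at most $\delta$.
\end{itemize}
Indeed, cover each $A_i$ by a hyperarithmetical open set with excess at most $\delta2^{-i-1}$, and take the union.

\begin{theorem}\label{cover}
Let $1\le\alpha\le\kappa$. Let $U_n$ be uniformly effectively open sets of measure at most $\eps$, and let $\eps'>\eps$ be rational. Then one can effectively find an $\alpha$-open set of measure at most $\eps'$ that contains $U^\alpha$.
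\end{theorem}

\begin{proof}
Effective transfinite recursion gives Borel codes for the sets $U^\beta_s$, uniformly in $s$ and in a notation for $\beta$. Each successor step adds two levels of the Borel hierarchy. So for a computable limit ordinal $\lambda$ the sets $U^\lambda_s$ are uniformly $\Sigma^0_\lambda$.

Let $\alpha=\lambda+k$ be computable, where $k$ is finite and $\lambda$ is a limit ordinal or zero. Then
$$
U^\alpha=\liminf_{a_1}\ldots\liminf_{a_k}U^\lambda_{a_1\ldots a_k}.
$$
Each $U^\lambda_s$ has, uniformly in $s$, a $\lambda$-open cover of measure at most $(\eps+\eps')/2$. For $\lambda=0$ take $U_s$ itself; otherwise use Lemma~\ref{fatou} and regularity. Now apply Conidis' theorem $k$ times, starting with the innermost limit. Each application costs one jump and an arbitrarily small amount of measure.

For $\alpha=\kappa$, the set $U^\kappa$ is the union of the uniformly $\Delta^1_1$ sets $U^\beta$ over the $\Pi^1_1$ set of all notations. Apply Lemma~\ref{fatou} and $(*)$.
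\end{proof}

\section{Large numbers instead of oracles}

We now go in the opposite direction and simulate an $\alpha$-open set without any oracle. An \emph{$\eps$-approximation} is a computable sequence of clopen sets $V_n$ of measure at most $\eps$, where $V_n$ depends only on the first $n$ bits of a sequence.

The main step concerns arbitrary $\Pi^1_1$ sets. It combines the classical capacitability argument with Solovay's idea~\cite{solovay} that a fast growing function bounds the search for a path in a tree.

\begin{lemma}\label{coanalytic}
Given an index of a $\Pi^1_1$ set $N\subset\Omega$ and a rational $\eps>0$, one can effectively construct an $\eps$-approximation $V_n$ with the following properties, provided that $\mu(N)<\eps$.
\begin{itemize}
\item Every $Y\in N$ belongs to $V_n$ for $\infty$-almost all $n$.
\item Every clopen $E\subset N$ is contained in $V_n$ for $\kappa$-almost all $n$.
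\end{itemize}
\end{lemma}

\begin{proof}
Write $N$ in normal form. There is a decidable tree $T$ of pairs $(x,t)$ with $|x|=|t|$, containing the empty pair, such that $Y\notin N$ if and only if $Y$ has a \emph{witness}. A witness is a function $h\in\N^\N$ with $(Y\uh k,h\uh k)\in T$ for all $k$. In this proof, inequalities between sequences are termwise. Put
$$
P_s=\{Y\mid\text{there is no $t\le s$ with $|t|=|s|$ and }(Y\uh|s|,t)\in T\}.
$$
This clopen set is computable from $s$, depends on $|s|$ bits, and grows when $s$ is extended. Let $V_s=P_{s'}$, where $s'$ is the longest initial segment of $s$ with $\mu(P_{s'})\le\eps$. Then $V$ is an $\eps$-approximation, and $V_s\subset V_{st}$.

Assume that $\mu(N)<\eps$. Let $A_s$ be the set of all $Y$ that have a witness $h$ with $h\uh|s|\le s$. It is analytic, hence measurable, and it is disjoint from $P_s$. At the root it equals $\Omega\setminus N$, and $A_s$ is the increasing union of the sets $A_{sa}$. So we can choose, term by term, a function $f$ such that $\mu(A_{f\uh k})>1-\eps$ for all $k$. Call $s$ \emph{large} if $s\ge f\uh|s|$. For large $s$ we have $A_s\supset A_{f\uh|s|}$, so $\mu(P_s)<\eps$ and $V_s=P_s$.

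Let $E\subset N$ be closed and non-empty, and consider the tree
$$
T_E=\{t\mid (Y\uh|t|,t)\in T\text{ for some }Y\in E\}.
$$
By compactness, an infinite path in $T_E$ would be a witness for some point of $E$. So $T_E$ is well-founded, and its nodes have ordinal heights. Let $B=\{s\mid E\subset V_s\}$. This set is closed under extensions, so $B_0=B$. We prove by induction on $\beta$:
\begin{quote}
if $s$ is large, and all $t\in T_E$ with $|t|=|s|$ and $t\le s$ have height less than $\beta$, then $s\in B_\beta$.
\end{quote}
If there are no such $t$, then $E\subset P_s=V_s$ and $s\in B_0$. Otherwise there are finitely many of them; let $\gamma<\beta$ be their maximal height. For $a\ge f(|s|)$ the sequence $sa$ is large. Every node of $T_E$ of length $|s|+1$ that is bounded by $sa$ is a child of one of these $t$, so it has height less than $\gamma$. Hence $sa\in B_\gamma$ for almost all $a$, and $s\in B_{\gamma+1}\subset B_\beta$.

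Thus $0\in B_{\gamma+1}$, where $\gamma$ is the height of the root of $T_E$. Taking $E=\{Y\}$ gives the first property. If $E$ is clopen, then $T_E$ is decidable, so $\gamma<\kappa$. This gives the second.
\end{proof}

\begin{theorem}\label{approx}
Let $1\le\alpha\le\kappa$. Given an $\alpha$-open set $W$ and a rational $\eps>0$, one can effectively construct an $\eps$-approximation $V_n$ with the following property. If $\mu(W)<\eps$, then every clopen $E\subset W$ is contained in $V_n$ for $\alpha$-almost all $n$.
\end{theorem}

\begin{proof}
For $\alpha=\kappa$ this is Lemma~\ref{coanalytic}. For computable $\alpha$ we first construct uniformly decidable sets $H^\alpha_n$ such that, for each $i$,
$$
i\in H^\alpha_n\Leftrightarrow i\in\zz^{(\alpha)}\qquad\text{for $\alpha$-almost all }n .
$$
This is done by effective transfinite recursion. For $\alpha=0$ all the sets are empty.

For $\alpha=\beta+1$, let $H^\alpha_{at}$ consist of the machines that halt within $a$ steps with oracle $H^\beta_t$, and let $H^\alpha_0$ be empty. Fix a machine. For almost all $a$, running it for $a$ steps with oracle $\zz^{(\beta)}$ tells correctly whether it halts. For each such $a$, the set $H_t^\beta$ answers the finitely many queries of this run correctly for $\beta$-almost all $t$. This is the required property.

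For limit $\alpha$, the oracle $\zz^{(\alpha)}$ is the join of the oracles $\zz^{(\beta_j)}$ along a fundamental sequence. Let $H_n^\alpha$ be the join of the sets $H_n^{\beta_j}$. Each query concerns one $j$ and is answered correctly for $\beta_j$-almost all $n$, hence for $\alpha$-almost all $n$.

To get $V_n$, run the enumeration of $W$ for $n$ steps with oracle $H_n^\alpha$. Ignore intervals given by strings longer than $n$, and stop before the measure exceeds $\eps$. A clopen set $E\subset W$ is covered during a finite part of the true enumeration. For $\alpha$-almost all $n$ this part is reproduced exactly, with nothing ignored or cut off.
\end{proof}

\section{Criteria of randomness}\label{sec:criteria}

Approximations give compression. Suppose that $V^e_n$ is a $2^{-e}$-approximation, uniformly in $e\ge1$. At most $2^{n-e}$ strings $y$ of length $n$ satisfy $\Omega_y\subset V_n^e$. Each of them is described by a self-delimiting code of $e$ followed by an index of exactly $n-e$ bits, and this description also determines $n$. Therefore
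\begin{equation}\label{compress}
|y|=n,\quad\Omega_y\subset V_n^e\quad\Longrightarrow\quad C(y)\le n-e+2\log e+O(1).
\end{equation}
In particular, if for every $e$ we have $X\in V_n^e$ for $\alpha$-almost all $n$, then $r_c(X)<\alpha$ for every $c$.

\begin{proof}[Proof of Theorem~\ref{main}]
First let $X$ be non-random in the sense of (a) or (c), with $\alpha=\kappa$ in the latter case. Then $X$ belongs to uniformly $\alpha$-open sets $W_e$ with $\mu(W_e)<2^{-e}$. Each $W_e$ contains an interval around $X$. So Theorem~\ref{approx} and~\eqref{compress} give $r_c(X)<\alpha$ for all $c$. If $X$ belongs to a null $\Pi^1_1$ set, apply Lemma~\ref{coanalytic} to this set with $\eps=2^{-e}$. In the same way we get $r_c(X)<\infty$ for all $c$.

For the converse, fix $c$ and put
\begin{equation}\label{un}
U_n=\{Y\mid C(Y\uh n)<n-c\}.
\end{equation}
These sets are effectively open, uniformly in $n$ and $c$, and have measure less than $2^{-c}$. The inequality $r_c(Y)<\alpha$ means that $Y\in U^\alpha$. For $1\le\alpha\le\kappa$, Theorem~\ref{cover} covers $U^\alpha$ by an $\alpha$-open set of measure at most $2^{-c+1}$, uniformly in $c$. So a sequence with $r_c<\alpha$ for all $c$ fails a test of the required kind. This proves (a) and (c).

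The sets $U^\infty$ are $\Pi^1_1$ uniformly in $c$, and have measure at most $2^{-c}$ by Lemma~\ref{fatou}. Their intersection over all $c$ is a null $\Pi^1_1$ set, which proves (d).

Finally, by regularity, $X$ is $\Delta^1_1$-random if and only if it is random with oracle $\zz^{(\alpha)}$ for every computable $\alpha$. So (b) follows from (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
The condition implies that $r_c(X)\ge k$. If it fails, then for every $c$ the sequence $X$ belongs to $\liminf_{a_1}\ldots\liminf_{a_k}U_{a_1\ldots a_k}$. This is the set that was covered in the proof of Theorem~\ref{cover} for $\alpha=k$.
\end{proof}

Kolmogorov~\cite{kolmogorov} proposed a condition that looks weaker than having infinitely many incompressible prefixes: every prefix of $X$ should \emph{extend} to an incompressible string. Miller~\cite{miller} proved that it also defines $2$-randomness. The two conditions continue to agree up to $\kappa$, but they differ at the top. For a string $x$, let $S_c(x)$ be the set of lengths of those extensions $y$ of $x$ for which $C(y)\ge|y|-c$.

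\begin{theorem}\label{extension}
Consider the following condition\textup: for some $c$, the sets $S_c(x)$ have rank at least $\alpha$ for all prefixes $x$ of $X$. For $1\le\alpha\le\kappa$ it holds if and only if $r_c(X)\ge\alpha$ for some $c$. For $\alpha=\infty$ it holds if and only if $X$ is $\Pi^1_1$-Martin-L\"of random.
\end{theorem}

\begin{proof}
The set $S_c(x)$ contains all but finitely many elements of $S_c(X)$, which gives one implication. Suppose that $r_c(X)<\alpha\le\kappa$ for all $c$. Take a test $W_e$ as above and a prefix $x$ of $X$ with $\Omega_x\subset W_e$. By Theorem~\ref{approx}, $\Omega_x\subset V_n^e$ for $\alpha$-almost all $n$. By~\eqref{compress}, the rank of $S_c(x)$ is less than $\alpha$ if $e$ is large compared with $c$.

The set $S_c(x)$ is arithmetical, so its rank is either less than $\kappa$ or equal to $\infty$. This gives the last claim.
\end{proof}

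The same tools characterize $\Pi^1_1$-randomness by ordinary Martin-L\"of randomness with oracles, in the manner studied by Yu~\cite{yu}.

\begin{theorem}\label{fast}
There is a function $f_0$ such that the following holds for every function $f\ge f_0$. A sequence is $\Pi^1_1$-random if and only if it is Martin-L\"of random relative to some function $g\ge f$.
\end{theorem}

\begin{proof}
Let $N$ be the set of sequences that are not $\Pi^1_1$-random. We have seen that it is a null $\Pi^1_1$ set. Take the sets $P_s$ from the proof of Lemma~\ref{coanalytic}, and let $f_e$ be the function chosen there for $\eps=2^{-e}$. Put $f_0(\langle e,i\rangle)=f_e(i)$, where $\langle\cdot,\cdot\rangle$ is a computable pairing. For $g\ge f_0$ let $g_e(i)=g(\langle e,i\rangle)$. The set $\bigcup_kP_{g_e\uh k}$ is effectively open relative to $g$ and has measure at most $2^{-e}$. By K\"onig's lemma it contains $N$. So no element of $N$ is $g$-random.

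Conversely, let $X$ be $\Pi^1_1$-random. Fix an oracle machine that enumerates, with any oracle $g$, a universal $g$-test $W_e^g$ with $\mu(W_e^g)\le2^{-e}$. For fixed $e$, let $U_s$ be the part of this set that is enumerated using only the initial segment $s$ of the oracle. Then $U_s\subset U_{st}$, so $U_s\subset U_s^\infty$. The intersection of the sets $U^\infty$ over all $e$ is a null $\Pi^1_1$ set, so $X\notin U^\infty$ for some $e$. If $X\notin U_s^\infty$, then $X\notin U^\infty_{sa}$ for infinitely many $a$. Hence we can choose $g\ge f$, term by term, so that $X\notin U^\infty_{g\uh k}$ for all $k$. Then $X\notin W_e^g$.
\end{proof}

\section{Limit complexities}

For a function $u\colon\N\to\N$, let $\limsup^\alpha_nu(n)$ be the least $j$ such that $u(n)\le j$ for $\alpha$-almost all $n$. Let $C^\alpha$ and $K^\alpha$ be the complexities defined by decompressors with $\alpha$-enumerable graphs. For computable $\alpha$ these are the complexities with oracle $\zz^{(\alpha)}$. The function $K^\kappa$ is the higher complexity of Hjorth and Nies, who also proved the Kraft--Chaitin theorem for it~\cite{hn}.

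\begin{theorem}\label{limit}
For $1\le\alpha\le\kappa$ we have
$$
\limsup\nolimits^\alpha_nC(x|n)=C^\alpha(x)+O(1),\qquad
\limsup\nolimits^\alpha_nK(x|n)=K^\alpha(x)+O(1).
$$
For $\alpha>\kappa$ the left-hand sides are the same as for $\alpha=\kappa$.
\end{theorem}

\begin{proof}
We reduce this to the theorems on open sets by a standard device (see~\cite{kms}). Choose, computably, independent clopen sets $E_{x,j}$ of measure $2^{-j-3}$, one for each string $x$ and integer $j\ge0$. The \emph{weight} of a set $A$ of pairs $(x,j)$ is the sum of $2^{-j}$ over $A$.

If $A$ has weight at most $2$, the union of the corresponding sets $E_{x,j}$ has measure at most $1/4$. Conversely, let $G$ be a set of measure at most $1/2$. By independence, the product of $1-2^{-j-3}$ over all pairs with $E_{x,j}\subset G$ is at least $1/2$. So these pairs have weight at most $8$. By compactness they form an $\alpha$-enumerable set if $G$ is $\alpha$-open. Theorems~\ref{approx} and~\ref{cover} now give the following, uniformly.
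\begin{itemize}
\item[(i)] For an $\alpha$-enumerable set $A$ of weight at most $2$, there are uniformly enumerable sets $A_n$ of weight at most $8$ such that each pair in $A$ lies in $A_n$ for $\alpha$-almost all $n$.
\item[(ii)] For uniformly enumerable sets $A_n$ of weight at most $2$, there is an $\alpha$-enumerable set $A$ of weight at most $8$ that contains every pair lying in $A_n$ for $\alpha$-almost all $n$.
\end{itemize}
For prefix complexity, apply (i) to $\{(x,j)\mid K^\alpha(x)\le j\}$ and (ii) to $\{(x,j)\mid K(x|n)\le j\}$, and use the Kraft--Chaitin theorem.

For plain complexity do the same for each fixed $j$ separately. A set of weight at most $8$ contains at most $2^{j+3}$ pairs with this $j$. Each of them is described by its position in the enumeration, written with exactly $j+3$ bits. (For $\alpha=\kappa$, order the pairs by the stages at which they appear, breaking ties lexicographically.)

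The last claim holds because the sets $\{n\mid C(x|n)\le j\}$ and $\{n\mid K(x|n)\le j\}$ are arithmetical.
\end{proof}

\section{Prefix complexity}

Miller~\cite{miller2} proved that $2$-randomness is also characterized by infinitely many prefixes of maximal \emph{prefix} complexity. This criterion extends as well.

\begin{theorem}\label{prefix}
Theorem~\textup{\ref{main}} remains true if $S_c(X)$ is replaced by $\{n\mid K(X\uh n)\ge n+K(n)-c\}$.
\end{theorem}

\begin{proof}
The description used for~\eqref{compress}, preceded by a shortest prefix-free code of $n$, gives $K(y)\le n+K(n)-e+2\log e+O(1)$. So non-random sequences have small ranks, as before.

For the converse put $U_n=\{Y\mid K(Y\uh n)<n+K(n)-c\}$. These sets have measure $O(2^{-c})$ by Chaitin's counting theorem (see~\cite{dh}), but they are only $\zz'$-computable. For $\alpha\ge\omega$ this makes no difference, since there we used only that the $U_n$ are uniformly arithmetical. For finite $\alpha$ it suffices to treat the innermost limit. Given $e$, we find $c$ and cover $\liminf_aU_{sa}$, uniformly in $s$, by a $\zz'$-effectively open set of measure at most $\eps=2^{-e}$. Conidis' theorem then handles the other limits. We follow Bauwens' proof~\cite{bauwens} of Miller's theorem, adding a condition.

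Using $\zz'$, find a shortest prefix-free description $s^*$ of $s$. For $n=sa$ put $f_a(Y)=2^{n-K(Y\uh n\,|\,s^*)}$. Then $\sum_a\int f_a\,d\mu\le1$. Both $n$ and $Y\uh n$ determine $s$, so symmetry of information shows that
\begin{equation}\label{fa}
Y\in U_{sa}\quad\Longrightarrow\quad f_a(Y)\ge2^{c-K(a|s^*)-O(1)}.
\end{equation}
Given $s^*$, split the functions $f_a$ into a computable series $g_0,g_1,\ldots$ of non-negative rational-valued functions, each depending on finitely many bits. Let the pieces of $f_a$ have indices at least $a$. Put $h_0=0$ and
$$
h_{i+1}=\max(h_i+g_i-\tau_i,\,0),
$$
where $\tau_i\ge0$ is the least number for which $\mu\{h_{i+1}>0\}\le\eps$. If $\tau_i>0$, then $h_i+g_i\ge\tau_i$ on a set of measure greater than $\eps$. So $\int h_{i+1}\le\int h_i+\int g_i-\eps\tau_i$, and $\sum_i\eps\tau_i\le1$. The numbers $\tau_i$ are computable from $s^*$ and $e$, hence
$$
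\tau_i\le2^{e+K(e)-K(i|s^*)+O(1)}.
$$

The sets $\{h_i>\sum_{l\ge i}\tau_l\}$ increase with $i$. Their union $W$ is $\zz'$-effectively open and has measure at most $\eps$. Take $c=2e+O(1)$ with a large enough constant, and let $Y\in U_{sa}$ for all $a\ge j$. By~\eqref{fa}, $f_a(Y)>\tau_a$ for these $a$, so $\sum_{l\ge j}g_l(Y)>\sum_{l\ge j}\tau_l$. For large $i$ we get
$$
h_i(Y)\ge\sum_{j\le l<i}(g_l(Y)-\tau_l)>\sum_{l\ge i}\tau_l ,
$$
so $Y\in W$.
\end{proof}

\section{Where the hierarchy stops}

We return to plain complexity. Let $R_\alpha$ be the class of sequences with $r_c\ge\alpha$ for some $c$. For strings nothing new happens after $\kappa$, by Theorem~\ref{limit}. For sequences there are exactly two more steps.

\begin{theorem}\label{stop}
$R_\kappa\supsetneq R_{\kappa+1}\supsetneq R_{\kappa+2}=R_\infty$.
\end{theorem}

Let $\omega_1^Y$ be the first ordinal that is not $Y$-computable. We use three known facts.
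\begin{itemize}
\item The set $\{Y\mid\omega_1^Y>\kappa\}$ is a null $\Pi^1_1$ set (Sacks~\cite{sacks}).
\item A $\Delta^1_1$-random sequence $X$ with $\omega_1^X=\kappa$ is $\Pi^1_1$-random (Stern; Chong, Nies and Yu~\cite{cny}).
\item Some $\Pi^1_1$-Martin-L\"of random sequence belongs to a null intersection of uniformly $\kappa$-open sets (Chong and Yu~\cite{cy}).
\end{itemize}
Below, $\forall^\infty$ means ``for almost all''.

\begin{lemma}\label{rounds}
Let $G_s$, for $|s|=j$, be uniformly $\kappa$-open sets. Suppose that for every $\eps>0$
$$
\forall^\infty a_1\ldots\forall^\infty a_j\quad\bigl[X\in G_{a_1\ldots a_j}\text{ and }\mu(G_{a_1\ldots a_j})<\eps\bigr].
$$
Then $X\notin R_{\kappa+j}$.
\end{lemma}

\begin{proof}
For $\eps=2^{-e}$, let $V^s_t$ be the $\eps$-approximation that Theorem~\ref{approx} constructs for $G_s$. Put $V_{st}=V^s_t$, and let $V_n$ be empty if $|n|<j$. This is an $\eps$-approximation, uniformly in $e$, and $X\in V_n$ for $(\kappa+j)$-almost all $n$. Now use~\eqref{compress}.
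\end{proof}

\begin{proof}[Proof of Theorem~\ref{stop}]
The third fact and Lemma~\ref{rounds} with $j=1$, applied to the finite intersections of the given open sets, show that $R_\kappa\ne R_{\kappa+1}$.

\medskip
\emph{Two steps are enough.} Let $X$ be $\Delta^1_1$-random but not $\Pi^1_1$-random. We show that $X\notin R_{\kappa+2}$. Since $\omega_1^X>\kappa$, some oracle machine computes from $X$ a well-ordering of $\N$ of type $\kappa$.

Suppose that with oracle $Y$ this machine computes a linear ordering of $\N$. Consider the elements that precede, in this ordering, the greatest of $0,\ldots,m$. If they are well-ordered with a computable order type, let $\rho_m(Y)$ be this type. In all other cases let $\rho_m(Y)=\kappa$. The ordinals $\rho_m(Y)$ do not decrease with $m$; let $\theta(Y)\le\kappa$ be their supremum. For computable $\beta$, the sets $\{\rho_m=\beta\}$ and
$$
J_{m,\beta}=\{Y\mid\rho_m(Y)\le\beta\le\theta(Y)\}
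$$
are $\Delta^1_1$ uniformly in $m$ and a notation for $\beta$.

The sets $L_m=\{Y\mid\rho_m(Y)<\kappa=\theta(Y)\}$ decrease, and they all contain $X$. Every $Y$ in their intersection computes a well-ordering of type $\kappa$, so $\mu(L_m)\to0$. For $\gamma<\kappa$ let $\nu(\gamma)=\mu\{\theta=\gamma\}$. There are countably many such $\gamma$, and $\sum_\gamma\nu(\gamma)\le1$.

Fix integers $p$ and $m$. Call $\beta<\kappa$ \emph{light} if $\mu(J_{m,\beta})<2^{-p}$. Let $A_{p,m}$ be the set of all $Y$ for which $\rho_m(Y)$ is light. Lightness is a $\Pi^1_1$ property of notations. So by $(*)$ there are uniformly $\kappa$-open sets $G_{p,m}\supset A_{p,m}$ with excess measure at most $2^{-m}$.

We have
$$
\mu(J_{m,\beta})\le\mu(L_m)+\sum_{\beta\le\gamma<\kappa}\nu(\gamma).
$$
For $\beta=\rho_m(X)$ the right-hand side tends to $0$ as $m\to\infty$, because $\rho_m(X)$ tends to $\kappa$. So for every $p$ we have $X\in A_{p,m}$ for almost all $m$.

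To estimate the measure, fix $\gamma<\kappa$. The set $A_{p,m}\cap\{\theta=\gamma\}$ is covered by the sets $\{\rho_m\le\beta,\ \theta=\gamma\}$ with light $\beta\le\gamma$. They form a countable chain, and each is contained in its own $J_{m,\beta}$. So their union has measure at most $2^{-p}$. The part of $A_{p,m}$ where $\theta=\kappa$ lies in $L_m$. Hence
$$
\mu(G_{p,m})\le2^{-m}+\mu(L_m)+\sum_{\gamma<\kappa}\min(\nu(\gamma),2^{-p}).
$$
The last sum tends to $0$ as $p\to\infty$, by dominated convergence. So Lemma~\ref{rounds} applies with $j=2$. Sequences that are not $\Delta^1_1$-random lie outside $R_\kappa$ already, and we conclude that $R_{\kappa+2}=R_\infty$.

\medskip
\emph{One step is not enough.} We construct $X\in R_{\kappa+1}$ with $\omega_1^X>\kappa$. To obtain the last inequality, we make the approximations change only finitely often along $X$. This method was used by Bienvenu, Greenberg and Monin~\cite{bgm} to separate higher weak $2$-randomness from $\Pi^1_1$-randomness.

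Take the sets~\eqref{un} with $c=6$. Theorem~\ref{cover} gives uniformly $\kappa$-open sets $O_m$ of measure at most $1/32$, where $O_m$ contains $U^\kappa_s$ for the one-term sequence $s=m$. If $X$ avoids infinitely many $O_m$, then $X\notin U^{\kappa+1}$, so $X\in R_{\kappa+1}$.

A $\Pi^1_1$ set is enumerated in $\kappa$ stages. For $\gamma\le\kappa$, let $O_m[\gamma]$ be the union of the intervals of $O_m$ enumerated before stage $\gamma$. By the \emph{density} of a set at a string $x$ we mean its relative measure in $\Omega_x$. Say that $m$ \emph{spoils} $x$ at stage $\gamma$ if $O_m[\gamma]$ has density greater than $1/8$ at $x$. Let $D[\gamma]$ be the union of the intervals $\Omega_x$ such that almost all $m$ spoil $x$ at stage $\gamma$. Any finitely many disjoint intervals of this kind are spoiled by a common $m$, so their total measure is at most $8/32$. Hence $\mu(D[\gamma])\le1/4$. The sets $D[\gamma]$ increase with $\gamma$, and $D[\kappa]=\bigcup_{\gamma<\kappa}D[\gamma]$ by boundedness.

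For each $\gamma\le\kappa$ we define a sequence $b_\gamma=(x_0,m_0,x_1,m_1,\ldots)$. Write
$$
W_j[\gamma]=D[\gamma]\cup O_{m_0}[\gamma]\cup\dots\cup O_{m_{j-1}}[\gamma].
$$
We keep the density of $W_j[\gamma]$ at $x_j$ at most $1/4$. Start with the empty string $x_0$, and continue as follows.
\begin{itemize}
\item Let $m_j$ be the least $m\ge j$ that does not spoil $x_j$ at stage $\gamma$. It exists, since otherwise $\Omega_{x_j}\subset D[\gamma]$. Now $W_{j+1}[\gamma]$ has density at most $3/8$ at $x_j$.
\item Let $x_{j+1}$ be the first proper extension of $x_j$, in length-lexicographic order, at which $W_{j+1}[\gamma]$ has density at most $1/4$. It exists by the Lebesgue density theorem.
\end{itemize}
A candidate that is rejected at some stage is also rejected later, as long as the previous choices are the same. So $b_\gamma$ is lexicographically non-decreasing in $\gamma$. A rejection at stage $\kappa$ already occurs at some earlier stage. So each finite initial segment of $b_\kappa$ agrees with $b_\gamma$ for all sufficiently large $\gamma<\kappa$. For $\gamma<\kappa$ the sequences $b_\gamma$ are hyperarithmetical, uniformly in a notation for $\gamma$.

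Let $X$ be the limit of the strings $x_j$ in $b_\kappa$. The open sets $W_j[\kappa]$ have density at most $1/4$ at arbitrarily long prefixes of $X$, so they do not contain $X$. Thus $X\notin D[\kappa]$ and $X\in R_{\kappa+1}$. In particular, $X$ is not hyperarithmetical.

Let $\mathcal T$ be the tree of those finite initial segments of the sequences $b_\gamma$, $\gamma<\kappa$, in which all the strings are prefixes of $X$. We claim that $\mathcal T$ is finitely branching.
\begin{itemize}
\item Consider a node that ends with $x_j$. Since $X\notin D[\kappa]$, some $m\ge j$ does not spoil $x_j$ at any stage. This $m$ bounds all possible values of $m_j$.
\item Consider a node that ends with $m_j$. Take the union of $W_{j+1}[\gamma]$ over all $\gamma$ for which $b_\gamma$ extends this node. The union is increasing, so it has density at most $3/8$ at $x_j$. Hence it has density at most $1/4$ at some proper extension of $x_j$. This extension bounds all possible values of $x_{j+1}$.
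\end{itemize}

Suppose that $\omega_1^X=\kappa$. For every $j$ there is $\gamma<\kappa$ such that the string $x_j$ of $b_\gamma$ is a prefix of $X$. By boundedness relative to $X$, all these $\gamma$ can be found below a single $\beta<\kappa$. By K\"onig's lemma, $\mathcal T$ has an infinite branch $b$ such that each $b\uh j$ is an initial segment of some $b_\gamma$ with $\gamma<\beta$. Let $\gamma_j$ be the least such $\gamma$. These ordinals do not decrease; let $\lambda\le\beta$ be their supremum. If it is attained, then $b=b_\lambda$. Otherwise, by lexicographic monotonicity, $b$ is the pointwise limit of $b_\gamma$ as $\gamma$ increases to $\lambda$. In both cases $b$ is hyperarithmetical. But $b$ computes $X$, a contradiction. So $\omega_1^X>\kappa$, and $X\notin R_\infty$.
\end{proof}

\textbf{Remark.} In Corollary~\ref{finite} the admissible values of $m_2$ depend on $m_1$, and this cannot be avoided. For no $X$ and $c$ is there an infinite set $H$ such that $2^a+2^b\in S_c(X)$ for all $a<b$ in $H$. Indeed, for every $l$ there are large $a,b\in H$ with $b\ge a+l$ such that the $l$-bit blocks of $X$ at positions $a$ and $b$ coincide. The length $2^a+2^b$ points to both blocks. So the second block can be omitted from the description of this prefix, which saves $l-O(\log l)$ bits.

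\end{document}
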